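\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ws}{\trianglerighteq}

\begin{document}

\title[Merit-Optimal De-reservation]{Merit-Optimal De-reservation in General Reserve Systems: A Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When does a reservation law have a most meritorious implementation? Ayg\"un and Turhan (2026a) study disjoint reserve categories, one of which releases its vacancies to open competition, and show that forward transfer merit-dominates a family of sequential rules. We allow categories to overlap arbitrarily and to pass their vacancies through arbitrary sequences of groups, and we compare all rules that satisfy the legal axioms. We identify a single obstruction, called a conflict, which can be detected in polynomial time. Without a conflict, a generalized forward-transfer rule merit-dominates every lawful rule and is substitutable and size monotonic. With a conflict, no lawful rule is both merit-undominated and substitutable, whatever the quotas. If, in addition, every reserve category has at least two positions, no merit-optimal rule exists at all.
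\end{abstract}

\maketitle

\section{Introduction}

A reservation law says who has first claim on a position and who may take it once the first claimants are exhausted. It seldom says which position should go to an applicant who qualifies for several. That decision affects who else is admitted. An institution that values merit would like to make it so that the admitted cohort is, rank by rank, at least as strong as any other cohort the law permits. This paper determines when that is possible.

\subsection{Institutional and Legal Background}
India reserves positions for Scheduled Castes (SC), Scheduled Tribes (ST), Other Backward Classes (OBC), and Economically Weaker Sections (EWS). Under \textit{Indra Sawhney} (1992), open positions go to the best applicants, and merit is respected within each category. Under \textit{P.V. Indiresan} (2011), an OBC position is converted to an open one only when no OBC applicant meeting a pre-announced threshold remains. Ayg\"un and Turhan (2026a), henceforth AT, formalize these judgments. They define a family $\mathbb A$ of sequential rules that differ in when the converted positions are filled. Their main result is that forward transfer, which fills these positions last, merit-dominates the rest of $\mathbb A$ (their Theorem 4). They also show that the rules in $\mathbb A$ are compatible with deferred acceptance (DA) (their Theorem 5).

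In that model the categories are disjoint, only one can be de-reserved, and its vacancies pass directly to everyone. Each of these assumptions is restrictive. Engineering admissions have de-reserved EWS as well as OBC positions (Ayg\"un and Turhan, 2023). A sub-quota, such as one for persons with disabilities, may revert first to its parent category and only later to open competition. Extending EWS eligibility to poor members of the other categories, the issue that divided the Supreme Court in \textit{Janhit Abhiyan} (2022), would make vertical categories overlap (S\"onmez and \"Unver, 2022).

\section*{Overview of Results}

We let each category sort applicant types into tiers in an arbitrary way. A position can go to a tier only if every applicant in the earlier tiers is admitted. A rule is \emph{lawful} if it satisfies this requirement and the principles of \textit{Indra Sawhney}. It need not be sequential.

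The strongest conceivable extension of AT's theorem would say that every such system has a lawful rule that merit-dominates all lawful rules. This is false, and we find exactly where it fails. The obstruction is a pattern in the tiers that we call a \emph{conflict}. It does not depend on the quotas.

Theorem \ref{thm:imp} shows that a conflict makes every merit-undominated rule violate substitutability. When all reserve quotas are at least two, it also precludes merit-optimality. Our main result, Theorem \ref{thm:main}, shows that there is no other obstruction. In every conflict-free system, a generalized forward-transfer rule is lawful, merit-dominates every lawful rule, and is consistent, substitutable, and size monotonic. Theorem \ref{thm:market} shows that the same condition governs centralized markets.

The condition is easy to apply. If vacancies either stay vacant or pass directly to everyone, a system is conflict-free exactly when each de-reservable category contains every category it meets (Proposition \ref{prop:soft}). Sub-quotas that revert to their parents, combined with chains of conversions between disjoint vertical categories, never create a conflict (Proposition \ref{prop:step}). AT's Theorem 4 is a special case.

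Sections \ref{sec:model} and \ref{sec:axioms} give the model and the axioms. Section \ref{sec:conflict} proves the impossibility, Section \ref{sec:gft} presents the rule and the characterization, and Section \ref{sec:apps} applies them. Section \ref{sec:lit} reviews related work and Section \ref{sec:concl} concludes. The remaining proofs are in the Appendix.

\section{Preliminaries}\label{sec:model}

A \textbf{reserve system} consists of a finite set $\Theta$ of applicant types, $q^o\ge0$ open positions, and a finite set $R$ of reserve categories. Category $r$ has $q^r\ge1$ positions and a \textbf{tier function}
\[
\rho_r:\Theta\to\{1,2,\dots\}\cup\{\infty\},
\]
not identically $\infty$. A smaller tier is an earlier claim, and types of tier $\infty$ cannot hold a position of $r$. Let $\overline q=q^o+\sum_{r\in R}q^r$.

Given a nonempty set $E_r\subseteq\Theta$ of member types, category $r$ is \textbf{hard} if $\rho_r$ is $1$ on $E_r$ and $\infty$ elsewhere. It is \textbf{soft} if $\rho_r$ is $1$ on $E_r$ and $2$ elsewhere. In AT's system the sets $E_r$ are disjoint, OBC is soft, and SC, ST, and EWS are hard. An exogenous cutoff is modeled by letting the type record whether the applicant meets it. We continue to label a converted position by its original category.

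A \textbf{population} is a finite set $I$ of applicants, each with a type, together with a strict merit order $\succ$. We write $\rho_r(i)$ for the tier of the type of $i$. A \textbf{pool} is a subset of $I$. For types or applicants $x$ and $y$, we say that $x$ \textbf{withstands} $y$ at $r$, written $x\ws_r y$, if
\[
\rho_r(x)<\infty\quad\text{and}\quad\rho_r(x)\le\rho_r(y).
\]
For a position $s$ of category $r$, we write $\rho_s$ and $\ws_s$ for $\rho_r$ and $\ws_r$.

\subsection{Assignment Rules and Choice Rules}
An \textbf{assignment} for a pool $A$ is a one-to-one matching of some members of $A$ to positions, in which each holder of a reserved position has a finite tier there. Its \textbf{cohort} is the set of assigned applicants. An \textbf{assignment rule} $\eta$ selects an assignment for each pool. The induced \textbf{choice rule} $C^\eta$ returns its cohort.

A choice rule $C$ is \textbf{substitutable} if $A\subseteq B$ implies $A\setminus C(A)\subseteq B\setminus C(B)$. It is \textbf{size monotonic} if $A\subseteq B$ implies $|C(A)|\le|C(B)|$. It is \textbf{consistent} if $i\notin C(A+i)$ implies $C(A+i)=C(A)$. Here $A+i$ and $A-i$ abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$.

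\subsection{Merit Comparison}
We use the order of Gale (1968), as AT do. A set $X$ \textbf{merit-dominates} $Y$, written $X\succeq^M Y$, if $|X|\ge|Y|$ and, for each $k\le|Y|$, the $k$th best member of $X$ is at least as good as the $k$th best member of $Y$. Equivalently, every top segment of $\succ$ contains at least as many members of $X$ as of $Y$. This is a partial order that extends inclusion. It is unaffected by adding to both sides a set disjoint from both.

\section{The Legal Principles as Axioms}\label{sec:axioms}

\begin{definition}
An assignment for $A$ is \textbf{lawful} if it satisfies the following.
\begin{enumerate}
\item \textbf{Over-and-above (OA).} The open positions are held by the best $\min\{q^o,|A|\}$ members of $A$.
\item \textbf{Exhaustion.} If $j$ holds a position of $r\in R$ and $i\in A$ is unassigned, then $j\ws_r i$.
\item \textbf{Within-category fairness (WCF).} If $j$ holds a position of $r\in R$, $i\in A$ is unassigned, and $\rho_r(i)=\rho_r(j)$, then $j\succ i$.
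\item \textbf{Quota-filling subject to eligibility (QFE).} If $i\in A$ is unassigned and $\rho_r(i)<\infty$, then every position of $r$ is filled.
\end{enumerate}
\end{definition}

For a soft category, exhaustion says that a position is converted only when no member is left out. QFE says that it is converted rather than wasted.

A lawful assignment for $A$ is \textbf{merit-optimal} if its cohort merit-dominates every lawful cohort for $A$. It is \textbf{merit-undominated} if no different lawful cohort for $A$ merit-dominates its cohort. A rule has one of these properties if all of its assignments do. Merit-optimal assignments are merit-undominated, and all merit-optimal rules induce the same choice rule.

\section{Conflicts: An Impossibility}\label{sec:conflict}

\begin{example}\label{ex:ews}
Let OBC be soft, let EWS be hard and available to all poor applicants, and give each two positions. After the open positions are filled, six applicants remain:
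\[
x_1\succ x_2\succ g\succ h_1\succ h_2\succ y .
\]
Here $x_1,x_2$ belong to both categories, $g$ to neither, $h_1,h_2$ only to EWS, and $y$ only to OBC. Placing $x_1,x_2$ in OBC gives the lawful cohort $\{x_1,x_2,h_1,h_2\}$. Placing them in EWS leaves one OBC position for $y$ and converts the other, giving the lawful cohort $\{x_1,x_2,g,y\}$. A cohort that merit-dominates both must include $g$ and exclude $y$, which violates exhaustion.
\end{example}

In general the two categories may be linked through several others.

\begin{definition}\label{def:conflict}
For types $h$ and $y$, an \textbf{$(h,y)$-chain} is a sequence
\[
z_0,\ c_1,\ z_1,\ \dots,\ c_k,\ z_k=h\qquad(k\ge1)
\]
of types $z_j$ and reserve categories $c_j$, with repetitions allowed, such that
\[
z_{j-1}\ws_{c_j}h\quad\text{and}\quad z_j\ws_{c_j}y\qquad\text{for }j=1,\dots,k.
\]
The chain is a \textbf{conflict} if its first type $g=z_0$ does not withstand $y$ at $c_1$ and does not withstand $h$ at any of $c_2,\dots,c_k$. A system with no conflict is \textbf{conflict-free}.
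\end{definition}

Think of $z_j$ as holding a position of $c_j$ while $y$ is rejected. If $g$ enters at $c_1$ and each displaced applicant moves to the next category, then $h$ drops out, and $h$ has no earlier claim to any of these positions. In a conflict, $g$ cannot enter at $c_1$ ahead of $y$, and cannot enter further along ahead of $h$. The conflict in Example \ref{ex:ews} is $g,\mathrm{OBC},x,\mathrm{EWS},h$. For each triple $(g,h,y)$, finding a conflict is a reachability problem on $\Theta$, so the condition can be tested in polynomial time.

\begin{theorem}\label{thm:imp}
Suppose that the reserve system has a conflict.
\begin{enumerate}
\item[(i)] There are a population $A+y$ and an applicant $h\in A$ with $h\succ y$ such that every merit-undominated assignment for $A$ rejects $h$, and every merit-undominated assignment for $A+y$ admits $h$.
\item[(ii)] If $q^r\ge2$ for every $r\in R$, then some pool in some population has no merit-optimal assignment.
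\end{enumerate}
\end{theorem}

\begin{proof}
Take a conflict with $k$ as small as possible. We have $k\ge2$, since otherwise $g\ws_{c_1}h\ws_{c_1}y$. The categories are distinct: $g$ withstands $h$ only at $c_1$, and a repetition among the others could be cut out. The definition gives
\begin{equation}\label{eq:ends}
\rho_{c_1}(y)<\rho_{c_1}(g)\le\rho_{c_1}(h),\qquad \rho_{c_k}(h)<\rho_{c_k}(g).
\end{equation}
Moreover,
\begin{equation}\label{eq:mid}
z_j\ws_{c_j}g\qquad\text{for }j=1,\dots,k.
\end{equation}
For $j=1$ and $j=k$ this follows from \eqref{eq:ends}. If it failed for some $1<j<k$, then $\rho_{c_j}(h)<\rho_{c_j}(g)<\rho_{c_j}(z_j)\le\rho_{c_j}(y)$, and $z_0,c_1,\dots,z_{j-1},c_j,h$ would be a shorter conflict.

Call a category \emph{lenient} if $g$ withstands both $h$ and $y$ there. No $c_j$ is lenient. Let $m=1$ for part (i) and $m=2$ for part (ii), and mark $m$ positions in each $c_j$. Form a set $B$ of $\overline q-m$ applicants as follows.
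\begin{itemize}
\item Its best $q^o$ members have arbitrary types. By OA they always hold the open positions.
\item Each unmarked reserved position has a \emph{filler}. She is of type $g$ if the category is lenient, and of a type of least tier in the category otherwise. In her own position she withstands $g$, $h$, and $y$.
\item For each $1\le j<k$ there are $m$ \emph{movers} of type $z_j$.
\end{itemize}
The remaining applicants rank below all of $B$ and are named after their types. They are $g\succ h\succ y$ if $m=1$, and $g\succ h_1\succ h_2\succ y$ if $m=2$. We use three observations.

\smallskip
\emph{(A) Shifting forward is lawful.} Seat the fillers in their own positions, the movers of type $z_j$ in $c_{j+1}$, and $g$ in $c_1$. If $m=2$, also seat $y$ in $c_1$. If $m=1$, omit $y$ from the pool. All positions are filled, and only $h$, or $h_1$ and $h_2$, are unassigned. Every holder of a reserved position withstands them. Every holder except $y$ outranks them, and $y$ has a strictly smaller tier at $c_1$ by \eqref{eq:ends}.

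\smallskip
\emph{(B) Shifting backward is lawful.} Seat the fillers in their own positions, the movers of type $z_j$ in $c_j$, and $h$, or $h_1$ and $h_2$, in $c_k$. All positions are filled, and only $g$ and $y$ are unassigned. By the definition of a chain and \eqref{eq:mid}, every holder of a reserved position withstands both. The only holders outranked by an unassigned applicant are those in the marked positions of $c_k$. They are outranked only by $g$, and their tier is strictly smaller by \eqref{eq:ends}.

\smallskip
\emph{(C) No lawful assignment admits all of $B+g$ while rejecting $y$ and an applicant of type $h$.} By exhaustion, the only reserved positions that applicants of type $g$ could hold would be lenient ones. The fillers of those positions, together with $g$, outnumber them.

\smallskip
For (i), let $A=B+g+h$. By (A), $B+g$ is a lawful cohort for $A$. It consists of the best $\overline q$ applicants, so it is the only undominated cohort. For $A+y$, the cohort $B+g$ is unlawful by (C). The cohort $B+h$ is lawful by (B), and it merit-dominates every set of at most $\overline q$ applicants other than $B+g$. So it is the only undominated cohort for $A+y$.

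For (ii), let the pool be the whole population. The cohorts $B+g+y$ and $B+h_1+h_2$ are lawful by (A) and (B). A set of at most $\overline q$ applicants that merit-dominates both is $B+g+h_1$ or $B+g+h_2$. Neither is lawful, by (C).
\end{proof}

The construction chooses the merit order freely. If types record score cutoffs, it applies whenever the types used can be ranked as required, for instance when they all meet every cutoff.

\section{Generalized Forward Transfer}\label{sec:gft}

\subsection{The Generalized Forward-Transfer Assignment Rule}
The rule first determines who is sure to be admitted, without yet deciding in which position. A position is offered to a later tier once all applicants in its earlier tiers are sure to be admitted.

For $U\subseteq P\subseteq I$, let $\Gamma_P(U)$ be the bipartite graph between $P$ and the reserved positions in which $(i,s)$ is an edge if
\[
\rho_s(i)<\infty\quad\text{and}\quad\rho_s(i)\le\rho_s(u)\ \text{ for every }u\in U.
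\]
These are the placements that exhaustion permits no matter which members of $U$ are rejected. The graph gains edges as $U$ shrinks. Given a pool $A$, the rule $\eta^{GFT}$ proceeds as follows.

\smallskip
\noindent\textbf{Stage 1.} Give the open positions to the best $\min\{q^o,|A|\}$ applicants. Let $P$ be the set of those who remain.

\smallskip
\noindent\textbf{Stage 2.} Set $U_0=P$ and
\[
U_{n+1}=\{u\in U_n:\text{ some maximum matching of }\Gamma_P(U_n)\text{ leaves $u$ unmatched}\}.
\]
Stop when $U_{n+1}=U_n$, and call this set $U^*(P)$.

\smallskip
\noindent\textbf{Stage 3.} Select all of $P\setminus U^*(P)$. Then go through $U^*(P)$ in merit order, and select an applicant if she and those already selected can be matched simultaneously in $\Gamma_P(U^*(P))$. Let $F(P)$ be the selected set.

\smallskip
\noindent\textbf{Stage 4.} Among the matchings of $\Gamma_P(U^*(P))$ with cohort $F(P)$, use one that minimizes the sum of the tiers $\rho_s(i)$ over its edges.

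\smallskip
Lemma \ref{lem:basic} shows that $P\setminus U^*(P)$ can be matched, so the rule is well defined. It solves polynomially many bipartite matching problems. We denote its choice rule by $C^{GFT}$.

The next example shows why a precedence order would not suffice.

\begin{example}
A group consists of types $a$ and $b$, and $n$ is the type of non-members. There is one hard position $H$ for the group. There is also one position $S$ that is offered to $a$, then to $b$, and then to $n$. Let $q^o=0$. A conflict would have $c_1=S$ and $c_k=H$, and then \eqref{eq:ends} cannot hold. So the system is conflict-free.

Let $i_1\succ i_2\succ i_3\succ i_4$ have types $a,b,a,n$. From $\{i_1,i_2,i_3\}$, Stage 2 removes nobody and the rule selects $\{i_1,i_2\}$. Filling $H$ first would select $\{i_1,i_3\}$. From $\{i_1,i_4\}$, Stage 2 removes $i_1$, which opens $S$ to $i_4$, and both are admitted. Filling $S$ first would admit only $i_1$.
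\end{example}

\subsection{Merit-Optimality and DA Compatibility}

\begin{theorem}\label{thm:main}
For every reserve system, the following are equivalent.
\begin{enumerate}
\item[(a)] The system is conflict-free.
\item[(b)] For every population, $\eta^{GFT}$ is lawful and merit-optimal, and $C^{GFT}$ is consistent, substitutable, and size monotonic.
\item[(c)] For every population, some merit-undominated lawful rule induces a substitutable choice rule.
\end{enumerate}
If $q^r\ge2$ for every $r\in R$, they are also equivalent to the following.
\begin{enumerate}
\item[(d)] For every population, some lawful rule is merit-optimal.
\end{enumerate}
\end{theorem}

AT prove their theorem by showing that every rule in $\mathbb A$ admits the whole hard-reserve cohort, and then counting the positions that remain. With overlapping categories, there need not be a single hard-reserve cohort to start from. We instead consider the assignments of maximum size that satisfy OA and exhaustion. In a conflict-free system their cohorts are the bases of a matroid, and Stage 2 computes that matroid. Because the matroid changes with the pool, substitutability needs a separate exchange argument.

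\begin{remark}
The hypothesis on quotas in (d) cannot be dropped. Give each category in Example \ref{ex:ews} one position. In each category, the remaining eligible applicant who is first by tier and then by merit must be admitted. Two lawful cohorts therefore differ in at most one applicant each and are comparable. So (d) holds, although (a), (b), and (c) fail.
\end{remark}

\begin{remark}
The proof that (a) implies (b) uses only that the open positions are filled by a substitutable and size monotonic choice rule. It applies unchanged if OA and Stage 1 prescribe another such rule, for example one with horizontal reservations.
\end{remark}

Now consider a market with several institutions, each with its own reserve system and merit order. Applicants have strict preferences over institutions and remaining unplaced. Given a placement of applicants at institutions, the \emph{pool of an institution} consists of those who weakly prefer it to their placement. The placement is \textbf{merit-stable} if nobody prefers being unplaced and each institution's intake is the cohort of a merit-undominated assignment for its pool. This is a requirement on each institution separately. It does not compare the union of the intakes across placements.

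\begin{theorem}\label{thm:market}
If every institution's system is conflict-free, then applicant-proposing DA with the choice rules $C^{GFT}$ is strategy-proof and its outcome is merit-stable. Conversely, every system with a conflict belongs to a market with two institutions and a common merit order that has no merit-stable placement.
\end{theorem}

\section{Applications to Reservation Policy}\label{sec:apps}

\subsection{Direct De-reservation}

\begin{proposition}\label{prop:soft}
Suppose that every category is hard or soft and that some type belongs to no $E_r$. The system is conflict-free if and only if, for every soft category $r$ and every category $r'$,
\[
E_{r'}\cap E_r\neq\emptyset\quad\Longrightarrow\quad E_{r'}\subseteq E_r.
\]
\end{proposition}

Thus any number of disjoint categories may be de-reserved, and hard categories may overlap one another freely. In contrast, a conflict arises if EWS is opened to poor OBC applicants while OBC remains soft. A conflict also arises if a sub-quota bypasses its parent category and reverts directly to everyone.

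\subsection{Sub-quotas and Chains of Conversions}
Fix a family of nonempty proper subsets of $\Theta$, called \emph{groups}, any two of which are nested or disjoint. The \emph{successor} of a non-maximal group is the smallest group that properly contains it. A maximal group may have as its successor another maximal group or the set $\Theta$, or it may have none. The set $\Theta$ has no successor. The \emph{list} of a group $E$ consists of $E$, its successor, the successor of that, and so on. Lists may cycle. A system is \textbf{stepwise} if each category $r$ has a group $E_r$ such that $\rho_r(t)$ is the index of the first entry in the list of $E_r$ that contains $t$, or $\infty$ if there is none.

\begin{proposition}\label{prop:step}
Every stepwise system is conflict-free.
\end{proposition}

For instance, a position for ST applicants with disabilities may pass to all ST applicants, then to SC applicants, and then to everyone, while OBC and EWS positions pass directly to everyone. Two categories may also offer their vacancies to each other.

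\subsection{Comparison with Forward Transfer}
For disjoint categories, AT's containment argument extends to other selection criteria within categories. The extension covers overlapping horizontal reservations implemented by the meritorious horizontal rule of S\"onmez and Yenmez (2022).

Suppose that every category is hard or soft and that the sets $E_r$ are disjoint. Let each $r$ have a substitutable choice rule $C^r$ on sets of its members, with $|C^r(X)|=\min\{q^r,|X|\}$. Given an assignment, let $X_r$ be the members of $r$ who hold its positions, and let $Y_r$ be its unassigned members. The assignment is \emph{compliant} if it satisfies OA and $C^r(X_r\cup Y_r)=X_r$ for every $r$. \emph{Forward transfer} fills the open positions, applies each $C^r$ to the remaining members of $r$, and gives the vacant soft positions to the best applicants left.

\begin{proposition}\label{prop:ft}
The forward-transfer assignment is compliant, and its cohort merit-dominates every compliant cohort.
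\end{proposition}

When each $C^r$ selects by merit, forward transfer is lawful and every lawful assignment is compliant. Forward transfer is then merit-optimal, so it selects the same cohort as $\eta^{GFT}$.

Every rule in AT's family $\mathbb A$ is lawful. Indeed, each of its steps selects the best available applicants among those it considers, and its final OBC step has no vacancy. If any position is converted, that step selects every remaining eligible OBC applicant (AT, Lemma 4(c)). Theorem \ref{thm:main} therefore contains AT's Theorem 4, and in their own model it enlarges the comparison class from $\mathbb A$ to all lawful rules.

\section{Related Literature}\label{sec:lit}

The closest paper is AT, from which we take the question, the legal axioms, and the merit criterion. Their Theorem 3 establishes optimality within an axiomatically defined class, for disjoint categories and an endogenous OBC cutoff. Ayg\"un and Turhan (2023) study backward transfers, and Ayg\"un and Turhan (2026b) combine forward transfer with hierarchical horizontal reservations. Dur et al.\ (2018) show how precedence orders affect who is admitted.

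Our last three axioms amount to non-wastefulness and respect for priorities in the reserve model of Pathak et al.\ (2024), with priorities given by tier and then by merit. Aziz and Brandl (2021) and Banerjee, Eichhorn, and Kempe (2022) study assignments of maximum size in that model. The graph $\Gamma_P(U)$ is a version of the reduced reservation graph of Aziz and Brandl. Evren (2026) gives a path-independent rule that maximizes utilization and then beneficiary assignments under overlapping hard and soft reserves. Adding edges tier by tier, guided by the structure of maximum matchings, recalls the rank-maximal matching algorithm of Irving et al.\ (2006).

When all categories are hard, merit-optimality is the theorem of Gale (1968). S\"onmez and Yenmez (2022) obtain a merit-optimal choice for overlapping horizontal reservations among choices that maximize reserve utilization; see also Ayg\"un and Turhan (2026c). We do not impose that requirement. Do\u{g}an, Imamura, and Yenmez (2026) impose it and construct an environment with reserve-specific priorities in which no Gale-dominant priority-respecting choice exists. We know of no earlier necessary and sufficient condition for the existence of a merit-optimal lawful rule. Characterizing a property of rules by a forbidden pattern in the priorities follows the example of Ergin (2002), although the property and the pattern are different.

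\section{Conclusion}\label{sec:concl}

Whether merit can settle the discretion left by a reservation law depends on how the law orders claims to vacant positions. If the tiers contain no conflict, one cohort merit-dominates every lawful alternative. It can be computed in polynomial time and used within deferred acceptance. If they contain a conflict, no choice of positive quotas reconciles undominated selection with substitutability. A proposed sub-quota, conversion rule, or extension of eligibility can be tested for conflicts without any data on applicants.

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ayg\"un, O., and T. S\"onmez (2013). Matching with contracts: Comment. \emph{American Economic Review} 103.

Ayg\"un, O., and B. Turhan (2023). How to de-reserve reserves: Admissions to technical colleges in India. \emph{Management Science} 69.

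Ayg\"un, O., and B. Turhan (2026a). Reconciling affirmative action and merit in India: An axiomatic analysis. arXiv:2611.39739.

Ayg\"un, O., and B. Turhan (2026b). Affirmative action in India with hierarchical reservations. arXiv:2602.09189.

Ayg\"un, O., and B. Turhan (2026c). Merit-optimality via matroid elongation. arXiv:2611.39883.

Aziz, H., and F. Brandl (2021). Efficient, fair, and incentive-compatible healthcare rationing. arXiv:2102.04384.

Banerjee, S., M. Eichhorn, and D. Kempe (2022). Allocating with priorities and quotas: Algorithms, complexity, and dynamics. arXiv:2204.13019.

Do\u{g}an, B., K. Imamura, and M. B. Yenmez (2026). Overlapping reserves without a common priority: Theory and an application to school choice in Chile. arXiv:2610.28471.

Dulmage, A. L., and N. S. Mendelsohn (1958). Coverings of bipartite graphs. \emph{Canadian Journal of Mathematics} 10.

Dur, U., S. D. Kominers, P. A. Pathak, and T. S\"onmez (2018). Reserve design: Unintended consequences and the demise of Boston's walk zones. \emph{Journal of Political Economy} 126.

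Edmonds, J., and D. R. Fulkerson (1965). Transversals and matroid partition. \emph{Journal of Research of the National Bureau of Standards} 69B.

Ergin, H. (2002). Efficient resource allocation on the basis of priorities. \emph{Econometrica} 70.

Evren, S. (2026). Reserve matching with thresholds. Working paper, first circulated in 2023.

Gale, D. (1968). Optimal assignments in an ordered set: An application of matroid theory. \emph{Journal of Combinatorial Theory} 4.

Hatfield, J. W., and P. R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95.

Irving, R. W., T. Kavitha, K. Mehlhorn, D. Michail, and K. Paluch (2006). Rank-maximal matchings. \emph{ACM Transactions on Algorithms} 2.

Pathak, P. A., T. S\"onmez, M. U. \"Unver, and M. B. Yenmez (2024). Fair allocation of vaccines, ventilators and antiviral treatments: Leaving no ethical value behind in healthcare rationing. \emph{Management Science} 70.

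S\"onmez, T., and M. U. \"Unver (2022). Market design for social justice: A case study on a constitutional crisis in India. Working paper.

S\"onmez, T., and M. B. Yenmez (2022). Affirmative action in India via vertical, horizontal, and overlapping reservations. \emph{Econometrica} 90.

\endgroup

\section{Appendix}

\section*{Proof of Theorem \ref{thm:main}}

Statement (b) implies (c) and (d). By Theorem \ref{thm:imp}(i), (c) implies (a). By Theorem \ref{thm:imp}(ii), (d) implies (a) when all reserve quotas are at least two. It remains to prove that (a) implies (b).

In this proof, matchings are between applicants and reserved positions, and $V(\mu)$ is the cohort of a matching $\mu$. An edge $(i,s)$ \emph{withstands} $u$ if $i\ws_s u$. In a chain, applicants and positions stand for their types and categories. We use three classical facts about a bipartite graph with applicant set $P$.
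\begin{enumerate}
\item[(F1)] A matching is maximum if and only if it has no augmenting path. The sets of applicants that can be matched simultaneously are the independent sets of a matroid, whose bases are the cohorts of maximum matchings (Edmonds and Fulkerson, 1965).
\item[(F2)] If $G$ is independent, then extending $G$ greedily in merit order gives a base that merit-dominates every base containing $G$. This is the theorem of Gale (1968), applied to the contraction by $G$.
\item[(F3)] Let $D$ be the set of applicants left unmatched by some maximum matching, and let $N$ be the set of positions adjacent to $D$. Then $|P\setminus D|+|N|$ is the size of a maximum matching (Dulmage and Mendelsohn, 1958).
\end{enumerate}

Call $\mu$ \textbf{regular for $P$} if it is a maximum matching of $\Gamma_P(\emptyset)$ and $\mu\subseteq\Gamma_P(P\setminus V(\mu))$. The second condition is exhaustion. The first two lemmas hold in every reserve system.

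\begin{lemma}\label{lem:basic}
Let $U=U^*(P)$. The set $P\setminus U$ can be matched in $\Gamma_P(U)$, and every maximum matching of $\Gamma_P(U)$ is a maximum matching of $\Gamma_P(\emptyset)$.
\end{lemma}

\begin{proof}
Suppose that $P\setminus U_n$ can be matched in $\Gamma_P(U_n)$, as is true for $n=0$. By (F1), some maximum matching of that graph covers it. Every maximum matching covers $U_n\setminus U_{n+1}$, and $\Gamma_P(U_n)\subseteq\Gamma_P(U_{n+1})$. The first assertion follows by induction.

Define $D$ and $N$ as in (F3) for $\Gamma_P(U)$. Since Stage 2 has stopped, $U\subseteq D$. The set $(P\setminus D)\cup N$ meets every edge of $\Gamma_P(U)$. Let $(i,s)$ be any other edge of $\Gamma_P(\emptyset)$. Then some member of $U$ has a smaller tier than $i$ at $s$. A member of $U$ of least tier at $s$ is adjacent to $s$ in $\Gamma_P(U)$, so $s\in N$. Thus $(P\setminus D)\cup N$ meets every edge of $\Gamma_P(\emptyset)$, and no matching of that graph has more than $|P\setminus D|+|N|$ edges.
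\end{proof}

\begin{lemma}\label{lem:extend}
If a matching $\mu$ lies in $\Gamma_P(P\setminus V(\mu))$, then $V(\mu)$ is contained in the cohort of a regular matching for $P$.
\end{lemma}

\begin{proof}
If $\mu$ is not maximum in $\Gamma_P(\emptyset)$, take a shortest augmenting path
\[
u,\ s_1,\ a_1,\ \dots,\ a_{k-1},\ s_k,
\]
where $u$ is an unmatched applicant. No unmatched applicant has a finite tier at any of $s_2,\dots,s_k$, since she would start a shorter path. Replace $u$ by an unmatched applicant of least tier at $s_1$, and augment. Every new edge withstands all applicants who were unmatched. The new matching therefore satisfies the hypothesis, and its cohort properly contains $V(\mu)$. Repeat until the matching is maximum.
\end{proof}

From now on the system is conflict-free.

\begin{lemma}\label{lem:short}
Let $(a_0,s_1),\dots,(a_{k-1},s_k)$ be edges of $\Gamma_Q(U)$, and suppose that $a_n\ws_{s_n}a_0$ for $1\le n<k$. Let $w\in Q$ satisfy $w\ws_{s_l}a_0$ for some $l$, and take the least such $l$. Then $(w,s_l)$ is an edge of $\Gamma_Q(U)$.
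\end{lemma}

\begin{proof}
The tier $\rho_{s_l}(w)$ is finite. Let $y\in U$. The sequence
\[
w,\ s_l,\ a_{l-1},\ s_{l-1},\ \dots,\ a_1,\ s_1,\ a_0
\]
is an $(a_0,y)$-chain, and $w$ does not withstand $a_0$ at any of $s_{l-1},\dots,s_1$. Since the chain is not a conflict, $w\ws_{s_l}y$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $P\subseteq Q$ and $U\subseteq Q$. Let $\mu$ be regular for $P$, let $\nu$ be a matching of $\Gamma_Q(U)$, and let $h\in P$ be matched by $\nu$ but not by $\mu$. Then there is a path
\begin{equation}\label{eq:path}
h=a_0,\ s_1,\ a_1,\ \dots,\ s_k,\ a_k=g,\qquad (a_{n-1},s_n)\in\nu,\quad(a_n,s_n)\in\mu,
\end{equation}
with distinct vertices and $g\in V(\mu)\setminus V(\nu)$. Moreover, $V(\nu)-h+g$ is the cohort of a matching of $\Gamma_Q(U)$.
\end{lemma}

\begin{proof}
The component of $h$ in the symmetric difference of $\mu$ and $\nu$ is a path that starts at $h$ with an edge of $\nu$. Every later applicant on it is matched by $\mu$, so the path lies in $\Gamma_P(\emptyset)$. If it ended at a position, it would be an augmenting path for $\mu$. It therefore has the form \eqref{eq:path}, with $g\notin V(\nu)$.

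Since $\mu$ is regular and leaves $h$ unmatched, $a_n\ws_{s_n}h$ for every $n\ge1$. By Lemma \ref{lem:short}, each such $a_n$ is adjacent in $\Gamma_Q(U)$ to a position $s_{l(n)}$ with $l(n)\le n$. Starting from $\nu$, place $a_k$ in $s_{l(k)}$, which displaces $a_{l(k)-1}$. Whenever an applicant $a_n$ with $n\ge1$ is displaced, place her in $s_{l(n)}$. The indices strictly decrease, so the process ends by displacing $a_0=h$.
\end{proof}

\begin{lemma}\label{lem:matroid}
Let $U=U^*(Q)$.
\begin{enumerate}
\item[(i)] If $P\subseteq Q$ and $\mu$ is regular for $P$, then $P\setminus V(\mu)\subseteq U$.
\item[(ii)] The regular cohorts for $Q$ are exactly the cohorts of those maximum matchings of $\Gamma_Q(U)$ that cover $Q\setminus U$.
\item[(iii)] $F(Q)$ is a regular cohort for $Q$ and merit-dominates every other one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h\in P\setminus V(\mu)$, and consider any round $n$ of Stage 2 for $Q$. If a maximum matching of $\Gamma_Q(U_n)$ covers $h$, then Lemma \ref{lem:exchange} gives one of the same size that does not. So $h$ is never removed.

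(ii) A maximum matching of $\Gamma_Q(U)$ that covers $Q\setminus U$ is regular, by Lemma \ref{lem:basic} and because its unmatched applicants lie in $U$. Conversely, let $\mu$ be regular for $Q$. By (i), it covers $Q\setminus U$. Choose a maximum matching $\nu$ of $\Gamma_Q(U)$ with $|V(\nu)\cap V(\mu)|$ as large as possible. If some $h$ lay in $V(\nu)\setminus V(\mu)$, Lemma \ref{lem:exchange} would increase this number. So $V(\nu)\subseteq V(\mu)$. The two sets have the same size by Lemma \ref{lem:basic}, and hence are equal.

(iii) This follows from (ii), Lemma \ref{lem:basic}, and (F2).
\end{proof}

\begin{lemma}\label{lem:lawful}
The rule $\eta^{GFT}$ is lawful and merit-optimal.
\end{lemma}

\begin{proof}
Fix a pool, let $P$ be the set remaining after Stage 1, and let $U=U^*(P)$. Every lawful assignment gives the open positions to the same applicants, and its reserved part satisfies the hypothesis of Lemma \ref{lem:extend}. By that lemma and Lemma \ref{lem:matroid}(iii), $F(P)$ merit-dominates the cohort of the reserved part. It remains to prove that $\eta^{GFT}$ is lawful.

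Let $\nu$ be the matching of Stage 4. OA holds by construction. Exhaustion holds because $\nu\subseteq\Gamma_P(U)$ and every unassigned applicant lies in $U$. QFE holds because $\nu$ is maximum in $\Gamma_P(\emptyset)$.

Suppose that WCF fails. Then there are $(y,s)\in\nu$ and an unassigned $h$ with $\rho_s(h)=\rho_s(y)$ and $h\succ y$. Replace $y$ by $h$ in $s$. The resulting matching is maximum and lies in $\Gamma_P(U)$. Its cohort is not merit-dominated by $F(P)$, so it is not regular. All of its unmatched applicants other than $y$ lie in $U$. Hence it has an edge $(w,s')$ with
\[
\rho_{s'}(y)<\rho_{s'}(w).
\]
This edge is not $(h,s)$, so it belongs to $\nu$ and withstands $h$. The sequence $w,s',y,s,h$ is then an $(h,y)$-chain in which $w$ does not withstand $y$ at $s'$. Since it is not a conflict, $\rho_s(w)\le\rho_s(h)=\rho_s(y)$.

Now exchange the positions of $w$ and $y$ in $\nu$. The tier of the holder weakly falls at $s$ and strictly falls at $s'$. The new matching lies in $\Gamma_P(U)$, has cohort $F(P)$, and has a smaller sum of tiers. This contradicts Stage 4.
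\end{proof}

\begin{lemma}\label{lem:subs}
If $P\subseteq Q$, then $P\setminus F(P)\subseteq Q\setminus F(Q)$.
\end{lemma}

\begin{proof}
Write $W=P\setminus F(P)$ and $U=U^*(Q)$. By parts (i) and (iii) of Lemma \ref{lem:matroid}, $W\subseteq U$. Suppose that some $h\in W$ belongs to $F(Q)$.

Let $\nu$ be a matching of $\Gamma_Q(U)$ with cohort $F(Q)$. Define the \emph{cost} of an edge $(i,s)$ as the number of $u\in U$ with $\rho_s(u)<\rho_s(i)$. Edges of $\Gamma_Q(U)$ have cost zero. Among the regular matchings for $P$ with cohort $F(P)$, let $\mu$ have least total cost.

Take the path \eqref{eq:path} from $h$ to $g$ given by Lemma \ref{lem:exchange}. Since $g\notin F(Q)$, we have $g\in U$. The set $F(Q)-h+g$ is the cohort of a maximum matching of $\Gamma_Q(U)$, and it contains $Q\setminus U$ because $h\in U$. By Lemma \ref{lem:matroid}, $F(Q)$ merit-dominates it. Hence
\begin{equation}\label{eq:hg}
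h\succ g.
\end{equation}

\begin{claim}
Every edge of $\mu$ withstands $g$.
\end{claim}

Suppose that $(w,s)\in\mu$ and $\rho_s(g)<\rho_s(w)$. Edges of $\mu$ withstand $h$, and edges of $\nu$ withstand $g$. Therefore
\[
w,\ s,\ g,\ s_k,\ a_{k-1},\ \dots,\ a_1,\ s_1,\ h
\]
is an $(h,g)$-chain, and $w$ does not withstand $g$ at $s$. Since the chain is not a conflict, $w\ws_{s_l}h$ for some $l\in\{1,\dots,k\}$. Take the least such $l$. By Lemma \ref{lem:short}, $(w,s_l)$ is an edge of $\Gamma_Q(U)$. In contrast, $(w,s)$ has positive cost, because $g\in U$.

\smallskip
\noindent\emph{Case 1: $w=a_m$ for some $m\ge1$.} Then $s=s_m$. We have $l\le m$ because $w\ws_{s_m}h$, and $l\ne m$ because $(w,s_m)$ has positive cost. In $\mu$, move $w$ to $s_l$ and move $a_n$ to $s_{n+1}$ for $l\le n<m$. This permutes the holders of $s_l,\dots,s_m$, and every new edge lies in $\Gamma_Q(U)$.

\smallskip
\noindent\emph{Case 2: $w$ is not on the path.} Then neither is $s$. In $\mu$, move $w$ to $s_l$, move $a_n$ to $s_{n+1}$ for $l\le n<k$, and move $g$ to $s$. This permutes the holders of $s_l,\dots,s_k,s$. Every new edge other than $(g,s)$ lies in $\Gamma_Q(U)$. Since $\rho_s(g)<\rho_s(w)$, the edge $(g,s)$ withstands every member of $W$. It costs strictly less than $(w,s)$, because $g$ herself is counted only in the cost of $(w,s)$.

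\smallskip
In both cases the new matching has cohort $F(P)$, and its edges withstand every member of $W$, since $W\subseteq U$. It is thus regular for $P$ and has smaller total cost than $\mu$. This contradiction proves the claim.

Finally, replace $(a_n,s_n)$ by $(a_{n-1},s_n)$ in $\mu$ for $n=1,\dots,k$. The new edges belong to $\nu$, so they withstand every member of $W+g\subseteq U$. By the claim, so do the remaining edges of $\mu$. Hence $F(P)-g+h$ is a regular cohort for $P$. Lemma \ref{lem:matroid}(iii) gives $g\succ h$, contradicting \eqref{eq:hg}.
\end{proof}

We can now finish the proof. Lemma \ref{lem:lawful} gives the first half of (b). Let $A\subseteq B$ be pools, and let $P$ and $Q$ be the sets that remain from them after Stage 1. An applicant outranked by $q^o$ members of $A$ is outranked by $q^o$ members of $B$, so $P\subseteq Q$. By Lemma \ref{lem:subs},
\[
A\setminus C^{GFT}(A)=P\setminus F(P)\subseteq Q\setminus F(Q)=B\setminus C^{GFT}(B),
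\]
which is substitutability.

The number $|C^{GFT}(A)|$ equals $\min\{q^o,|A|\}$ plus the size of a maximum matching of $\Gamma_P(\emptyset)$. Both terms weakly increase with $A$, which gives size monotonicity. If $i\notin C^{GFT}(A+i)$, then substitutability gives $C^{GFT}(A+i)\subseteq C^{GFT}(A)$, and size monotonicity forces equality. This is consistency. \qed

\section*{Proof of Theorem \ref{thm:market}}

Suppose that all systems are conflict-free. Applicant-proposing DA is strategy-proof whenever the choice rules are consistent, substitutable, and size monotonic (Hatfield and Milgrom, 2005; Ayg\"un and S\"onmez, 2013). Theorem \ref{thm:main} supplies these properties. Applicants propose only to acceptable institutions. At the outcome, the pool of an institution is the set of all applicants who proposed to it. By substitutability and consistency, its intake is its choice from that set. This choice is merit-optimal by Theorem \ref{thm:main}.

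Conversely, let institution 1 have a conflict, and take $A$, $h$, and $y$ from Theorem \ref{thm:imp}(i). Let institution 2 have one open position and no other. Members of $A-h$ find only institution 1 acceptable. Applicant $h$ ranks 1 above 2, applicant $y$ ranks 2 above 1, and they find both acceptable. Consider a merit-stable placement.

If $y$ is placed at 2, then the pool of 1 is $A$, so $h$ is not placed at 1. Then $h$ is in the pool of 2 and outranks $y$, which violates OA. If $y$ is not placed at 2, then the pool of 1 is $A+y$, so $h$ is placed at 1. Then the pool of 2 is $\{y\}$, and OA requires that $y$ be placed there. Both cases are impossible. \qed

\section*{Proof of Proposition \ref{prop:soft}}

Suppose that $r$ is soft, $y\in E_r\cap E_{r'}$, and $h\in E_{r'}\setminus E_r$. Let $g$ belong to no category. Then $g,r,y,r',h$ is an $(h,y)$-chain. The type $g$ withstands neither $y$ at $r$ nor $h$ at $r'$, so the chain is a conflict.

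Now suppose that the stated condition holds and that there is a conflict, written as in Definition \ref{def:conflict}. Let $r=c_1$. We have $\rho_r(y)<\rho_r(g)\le\rho_r(h)$ and $\rho_r(g)<\infty$. So $r$ is soft, $y\in E_r$, and $h\notin E_r$. Also $z_1\in E_r$, since $z_1\ws_r y$. Hence $z_{j-1}\in E_r$ and $z_j\notin E_r$ for some $j\ge2$. Let $r'=c_j$. Both $z_{j-1}$ and $z_j$ have a finite tier at $r'$.

If $E_{r'}$ meets $E_r$, then $E_{r'}\subseteq E_r$. So $z_j\notin E_{r'}$, and $r'$ must be soft. The condition applied to $r'$ gives $E_{r'}=E_r$. Then $z_j$ does not withstand $y$ at $r'$, a contradiction.

If $E_{r'}$ is disjoint from $E_r$, then $z_{j-1}\notin E_{r'}$. So $r'$ is soft and $\rho_{r'}(h)\ge\rho_{r'}(z_{j-1})=2$. Then $g$ withstands $h$ at $r'$, again a contradiction. \qed

\section*{Proof of Proposition \ref{prop:step}}

If $E\subseteq W$ are groups, then the list of $E$ reaches $W$, and all entries before that point are proper subsets of $W$.

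Suppose that there is a conflict, and let $p=\rho_{c_1}(g)<\infty$. The first $p-1$ entries in the list of $E_{c_1}$ contain neither $g$ nor $h$, and at least one contains $y$. Those that contain $y$ are nested groups. Let $Y$ be the largest of them.

Every group $W$ that properly contains $Y$ contains $g$. Indeed, the successor of $Y$ is then a subset of $W$ that properly contains $Y$. By the choice of $Y$ it is not among the first $p-1$ entries. So it is the $p$th entry, which contains $g$.

Call a group \emph{early} if its list reaches $Y$ and no entry up to and including the first occurrence of $Y$ contains $h$. All of those entries are then early too. The group $E_{c_1}$ is early. If $E_{c_j}$ is early, then $z_j$ lies in an early group, because $z_j\ws_{c_j}y$ and $y\in Y$. We show that if $j\ge2$ and $z_{j-1}$ lies in an early group $E$, then $E_{c_j}$ is early. By induction, $z_k=h$ then lies in an early group, which is impossible.

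Let $W$ be the first entry in the list of $E_{c_j}$ that contains $z_{j-1}$. No earlier entry contains $h$, because $z_{j-1}\ws_{c_j}h$. It therefore suffices to show that $W$ is early. Since $g$ does not withstand $h$ at $c_j$, we have $g\notin W$. So $W\neq\Theta$, and $W$ does not properly contain $Y$. The groups $W$ and $E$ share $z_{j-1}$ and hence are nested.

If $W\subseteq E$, the list of $W$ reaches $E$ through subsets of $E$, none of which contains $h$. So $W$ is early. If $E\subsetneq W$, the list of $E$ reaches $W$ through proper subsets of $W$, none of which is $Y$. So $W$ appears in that list no later than $Y$, and again $W$ is early. \qed

\section*{Proof of Proposition \ref{prop:ft}}

We follow the argument of AT's Theorems 3 and 4. Let $P_r$ be the set of members of $r$ who remain after the open positions are filled. Let $B$ consist of the holders of open positions and the members of the sets $C^r(P_r)$. Let $\kappa$ be the sum of $q^r-|C^r(P_r)|$ over the soft categories.

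Under forward transfer, $X_r=C^r(P_r)$, since a category has vacancies only if it has chosen all of $P_r$. Substitutability gives $X_r\subseteq C^r(X_r\cup Y_r)$, and the latter set has at most $\min\{q^r,|P_r|\}=|X_r|$ members. So forward transfer is compliant.

In any compliant assignment, the members of $Y_r$ are rejected by $C^r$ from $X_r\cup Y_r$, and hence from $P_r$. The cohort therefore contains $B$. A hard category seats at most $\min\{q^r,|P_r|\}=|C^r(P_r)|$ applicants, and a soft category seats at most $q^r$. So the cohort has at most $\kappa$ members outside $B$. Forward transfer admits $B$ and the best $\kappa$ other applicants, or all of them if there are fewer. Its cohort therefore merit-dominates every compliant cohort. \qed

\end{document}
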